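\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf The limit distribution in the $q$-CLT for $1<q<2$ is not unique: all symmetric limits and a criterion for the $q$-Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-central limit theorem ($q$-CLT) of Umarov, Tsallis and Steinberg (2008) rests on the $q$-Fourier transform, which Hilhorst (2010) showed to have no inverse. Umarov and Tsallis (2016) argued that the limit distribution is nevertheless unique and never compactly supported. We give counterexamples and determine what holds instead. For every $1<q<2$ the normalized sums are tight, and their limit points lie in an explicit convex set $\K$. For $q$-independence of types I and II, every symmetric member of $\K$ is the limit for some sequence, and the summands can always be given the same density. Normal, uniform and degenerate limits all occur. Uniqueness is restored by one scalar condition. For types II and III, convergence of a single bounded statistic to its largest possible value is necessary and sufficient for a $q$-Gaussian limit with the predicted scale, and the convergence then holds in total variation.
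\end{abstract}

\section{Introduction}
Let $X_1,X_2,\dots$ be random variables with a common density $f$, and let $1<q<2$. The subject of the $q$-central limit theorem ($q$-CLT) of \cite{UTS} is the sequence
\begin{equation}\label{ZN}
Z_N=\frac{S_N}{N^{\gamma}},\qquad S_N=X_1+\dots+X_N,\qquad \gamma=\frac{1}{2(2-q)} .
\end{equation}
Dependence among the summands is prescribed through the $q$-Fourier transform ($q$-FT),
\[
F_q[X_1](\xi)=F_q[f](\xi)=\int_{\R} f(x)\exp_q\big(ix\xi f^{q-1}(x)\big)\,dx,\qquad
\exp_q(z)=[1+(1-q)z]^{\frac1{1-q}},
\]
where powers take their principal values. Write $z^{\otimes_r N}=[Nz^{1-r}-(N-1)]^{1/(1-r)}$ for the $N$-fold $r$-product, and put $q_1=(1+q)/(3-q)$. With the indexing of \cite{UT}, the sequence is \emph{$q$-independent} if each $S_N$ has a density and
\begin{equation}\label{qind}
F_q[S_N](\xi)=\big(F_{q'}[X_1](\xi)\big)^{\otimes_r N}\quad(N\ge2,\ \xi\in\R),\qquad
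(q',r)=\begin{cases}(q,q)&\text{type I},\\ (q,q_1)&\text{type II},\\ (q_1,q_1)&\text{type III}.\end{cases}
\end{equation}
We call it a \emph{$q$-CLT sequence with parameter $c$} if it is also centered and has finite quasivariance, that is,
\begin{equation}\label{moments}
\int x f^{q'}dx=0,\qquad c=\frac{q'}{2}\int x^2f^{2q'-1}dx<\infty .
\end{equation}
The computation in \cite{UTS} shows that $F_q[Z_N]$ then tends to
\[
\varphi(\xi)=\exp_r(-c\xi^2).
\]
For types II and III this is the transform of a $q$-Gaussian. Precisely, with $C_q=\int\exp_q(-x^2)dx$, it is proved in \cite[Section 2]{UTS} that
\begin{equation}\label{G}
F_q[G](\xi)=\exp_{q_1}(-c\xi^2)\quad\text{if}\quad G(x)=\frac{\sqrt\beta}{C_q}\exp_q(-\beta x^2),\quad
c=\frac{3-q}{8\beta^{2-q}C_q^{2(q-1)}} .
\end{equation}

Hilhorst \cite{H} raised two objections to concluding that $q$-Gaussians are attractors. Many densities have the same $q$-FT, and no $q$-independent sequence with summands other than $q$-Gaussians had been exhibited. Several inversion procedures followed. They use translates of the density \cite{JT}, its $q$-moments \cite{JTC}, or a complex extension of the transform \cite{PR}. Most recently S\'andor, Lima, Honti and Tsallis \cite{SLHT} proved injectivity on a class of even densities with $xf^{q-1}(x)$ increasing, a class which does not contain $G$. These results concern the transform and do not identify the limit of $Z_N$. That problem was addressed by Umarov and Tsallis \cite{UT}, who state that the limit is unique and cannot have compact support. Their statement is still cited as the resolution of the ambiguity \cite{SLHT}.

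In this paper we show that $q$-independence leaves a large set of possible limits, and we describe this set. Put
\[
\alpha=\frac1{q-1}>1,\qquad\text{so that}\qquad \gamma(\alpha-1)=\frac\alpha2 .
\]
Let $\K$ consist of the probability measures $a\delta_0+g(x)dx$, $a\ge0$, which satisfy, for both signs,
\begin{equation}\label{K}
\int_0^\infty\big(g(\pm x)-tx^{-\alpha}\big)_+dx\le\Psi(t)\qquad\text{for all }t\ge0 .
\end{equation}
Here $\Psi(t)$ is the value of the left side at any density with transform $\varphi$, for instance at $G$ for types II and III. Section~\ref{sec:ft} shows that $\Psi$ is well defined. Thus $\K$ depends only on $q$, $c$ and the type.

We prove that $(Z_N)$ is always tight, with all limit points in $\K$ (Theorem~\ref{thm:upper}). The main result, Theorem~\ref{thm:main}, is a converse for types I and II and every $1<q<2$: each symmetric member of $\K$ is the limit of $Z_N$ for some $q$-CLT sequence. There is also a single sequence having all of them as limit points. This classifies the limits in the symmetric setting of \cite{UT}, and it supplies the $q$-independent sequences whose existence Hilhorst questioned. Finally, for types II and III, $Z_N$ converges in law to $G$ if and only if
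\begin{equation}\label{crit}
\lim_{N\to\infty}\E\,\frac{|Z_N|}{1+(q-1)\beta Z_N^2}=\frac1{C_q\sqrt\beta},
\end{equation}
and in that case the densities converge in $L^1$ (Corollary~\ref{cor:gauss}). This criterion assumes no symmetry, continuity or special form of the densities.

The physical interest of the $q$-CLT lies in explaining why $q$-Gaussians are observed. Other mechanisms are known to produce them, such as exchangeable Gaussian mixtures \cite{HJU} and quadratic feedback \cite{BO}, and those theorems are unaffected by ours. It is also known that unrestricted correlations can be arranged to give any limit \cite{HS}. The difficulty here is to do so while the nonlinear identities \eqref{qind} hold exactly for every $N$ and the summands keep one fixed law.

\section{On the information carried by the $q$-Fourier transform}\label{sec:ft}
If $X$ has density $f$, put $Y_f=Xf^{q-1}(X)$. Let $\Gamma$ be a gamma variable with shape $\alpha$ and mean $1$, independent of all other variables. Then $\E\Gamma^2=q$ and $\E e^{iy\Gamma}=\exp_q(iy)$, which is the gamma mixture familiar from superstatistics \cite{BC}. Hence
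\begin{equation}\label{gamma}
F_q[f](\xi)=\E\, e^{i\xi\Gamma Y_f}.
\end{equation}
For integrable $f\ge0$ define $\check f(x)=f(-x)$, $f^{[s]}(x)=s^{-1}f(x/s)$ for $s>0$, and
\[
\Psi_f(t)=\int_0^\infty\big(f(x)-tx^{-\alpha}\big)_+dx,\qquad t\ge0 .
\]
This is continuous, nonincreasing and convex in $t$. It is monotone and convex in $f$, and $|\Psi_f-\Psi_g|\le\|f-g\|_1$. For a density $f$ we have $|Y_f|^\alpha=|X|^\alpha f(X)$, so
\begin{equation}\label{PsiY}
\Psi_f(t)=\E\big[(1-tY_f^{-\alpha})_+;\,Y_f>0\big].
\end{equation}
A change of variable gives
\begin{equation}\label{scaling}
Y_{f^{[s]}}\overset{d}{=}s^{2-q}Y_f,\qquad \Psi_{f^{[s]}}(t)=\Psi_f(s^{1-\alpha}t).
\end{equation}
In particular $\Psi_{f^{[s]}}\le\Psi_f$ when $s\le1$.

Hilhorst's invariance principle \cite{H} says that $F_q[f]$ depends only on the law of $Y_f$. The next lemma shows that nothing else is lost. For even densities a related Mellin inversion appears in \cite{SLHT}.

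\begin{lem}\label{lem:fibre}
\emph{(a)} The law of $\Gamma Y$ determines that of $Y$, and $\Gamma Y_n\Rightarrow\Gamma Y$ implies $Y_n\Rightarrow Y$.

\emph{(b)} Densities $f$ and $g$ have the same $q$-FT if and only if $\Psi_f=\Psi_g$ and $\Psi_{\check f}=\Psi_{\check g}$.
\end{lem}
\begin{proof}
For real $s$ we have $\E[|\Gamma Y|^{is};\pm Y>0]=\E\Gamma^{is}\,\E[|Y|^{is};\pm Y>0]$. The factor $\E\Gamma^{is}$ does not vanish, because Euler's gamma function has no zeros. Fourier uniqueness for $\log|Y|$ on each half-line proves the first claim. If $\Gamma Y_n\Rightarrow\Gamma Y$, then $(Y_n)$ is tight, since $\Prob(\Gamma\ge1)\Prob(|Y_n|>y)\le\Prob(|\Gamma Y_n|>y)$. The first claim identifies its limit points.

By \eqref{PsiY}, the right derivative of $\Psi_f$ at $t>0$ is $-\E[Y_f^{-\alpha};Y_f>t^{1/\alpha}]$. So $\Psi_f$ and the law of $Y_f$ on $(0,\infty)$ determine each other. Now (b) follows from (a) and \eqref{gamma}.
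\end{proof}

We write $\asymp$ when the ratio of two quantities lies between positive constants.

\begin{lem}\label{lem:p}
There is a bounded symmetric random variable $Y$ with $\varphi(\xi)=\E e^{i\xi\Gamma Y}$. For type I its law has atoms. Moreover, there is an even density $p$ with
\begin{equation}\label{p}
F_q[p]=\varphi,\qquad p(x)\asymp(1+|x|)^{-\alpha}.
\end{equation}
\end{lem}
\begin{proof}
For types II and III take $Y=Y_G$. For type I we use a standard integral representation of ratios of gamma functions (cf.\ \cite{BI}). Let $W\ge0$ be compound Poisson with the finite L\'evy measure
\[
\Pi(ds)=\frac{e^{-s/2}(1-e^{-\alpha s/2})(1-e^{-(\alpha-1)s/2})}{s(1-e^{-s})}\,ds,\qquad s>0 .
\]
Let $Y_0=\pm e^{-W/2}$, with an independent fair sign. It has atoms at $\pm1$. The numerator above equals $e^{-s/2}+e^{-\alpha s}-e^{-\alpha s/2}-e^{-(\alpha+1)s/2}$. Writing $(1-e^{-ns})/(1-e^{-s})=\sum_{k=0}^{n-1}e^{-ks}$ and applying Frullani's integral, we get, in terms of rising factorials,
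\[
\E Y_0^{2n}=\exp\Big(-\int(1-e^{-ns})\Pi(ds)\Big)
=\frac{(\alpha)_n(\frac12)_n}{(\frac\alpha2)_n(\frac{\alpha+1}2)_n}
=\frac{(\alpha)_n\,(2n)!}{n!\,(\alpha)_{2n}} .
\]
The binomial series gives $\E(1-izY_0)^{-\alpha}=(1+z^2)^{-\alpha}$ for $|z|<1$, and by analyticity for all real $z$. Thus $Y=\sqrt{c\alpha}\,Y_0$ is as required.

For all three types we next show that $R(y)=\Prob(|Y|\le y)\asymp y$ as $y\to0$. The function $\varphi$ is positive, and it is integrable because $1/(r-1)\ge\alpha-\frac12>\frac12$. So $\Gamma Y$ has a bounded continuous density which is positive at $0$. From $R(y)\Prob(\Gamma\le1)\le\Prob(\Gamma|Y|\le y)$ we obtain $R(y)\le Cy$ for all $y$. Consequently
\[
\Prob(\Gamma|Y|\le y)\le R(y/\delta)+Cy\,\E[\Gamma^{-1};\Gamma<\delta].
\]
Since $\E\Gamma^{-1}<\infty$, a small fixed $\delta$ gives the lower bound.

It follows that $D(y)=\E[|Y|^{-\alpha};|Y|>y]\asymp y^{1-\alpha}$ as $y\to0$. The upper bound comes from summing over dyadic intervals, and the lower one from $R(Ly)-R(y)\ge y$ for a large fixed $L$. Define
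\[
\lambda(x)=\inf\Big\{y>0:\ D(y)\le\frac{2|x|^{1-\alpha}}{\alpha-1}\Big\},\qquad p(x)=\Big(\frac{\lambda(x)}{|x|}\Big)^{\alpha}.
\]
This is the monotone inverse of \cite{SLHT}, written so as to allow atoms. The set $\{\lambda>y\}$ has measure $D(y)$ with respect to $|x|^{-\alpha}dx$. Hence $\lambda$ maps $|x|^{-\alpha}dx$ to $y^{-\alpha}\Prob(|Y|\in dy)$, and it maps $p\,dx$ to the law of $|Y|$. So $p$ is a density and $Y_p\overset d=Y$. Finally, $\lambda$ is bounded, nondecreasing in $|x|$, and $\lambda(x)\asymp|x|$ near $0$. This proves \eqref{p}.
\end{proof}

From now on $Y$ and $p$ are fixed, and $\Psi=\Psi_p$. By Lemma~\ref{lem:fibre}(b) this agrees with the description following \eqref{K}. Note that $\Psi(0)=\frac12$, and that $\Psi(t)=0$ for $t\ge t_*:=\|Y\|_\infty^\alpha$.

\begin{prop}\label{prop:Y}
Let $g_N$ be the density of $Z_N$ for a $q$-CLT sequence of any type. Then $Y_{g_N}\Rightarrow Y$, and $\int x^2g_N^{2q-1}dx=\E Y_{g_N}^2=2c/q$ for all $N\ge2$. In particular $\E|Y_{g_N}|\to\E|Y|$, and both $\Psi_{g_N}(t)$ and $\Psi_{\check g_N}(t)$ tend to $\Psi(t)$ for $t>0$.
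\end{prop}
\begin{proof}
Formula \eqref{gamma} holds for every index greater than $1$. Used with $q'$, it shows that $\phi=F_{q'}[X_1]$ is the characteristic function of a variable with mean $0$ and variance $2c$. By \eqref{qind} and \eqref{scaling},
\[
F_q[Z_N](\xi)=\Big[1+N\big(\phi(\xi/\sqrt N)^{1-r}-1\big)\Big]^{\frac1{1-r}} .
\]
For fixed $\xi$ this tends to $\varphi(\xi)$. L\'evy's continuity theorem and Lemma~\ref{lem:fibre}(a) give $Y_{g_N}\Rightarrow Y$. For fixed $N$ it equals $1-c\xi^2+o(\xi^2)$ as $\xi\to0$, so $\E(\Gamma Y_{g_N})^2=2c$. The remaining claims follow from uniform integrability and from \eqref{PsiY}, whose integrand is bounded and continuous when $t>0$.
\end{proof}

\section{On limit distributions with compact support}\label{sec:example}
We shall twice use the following way of building sequences. Suppose that $f_1,f_2,\dots$ are densities, and that for each $N$ there is a pair $(S,S')$ such that $S$, $S'$ and $S'-S$ have densities $f_N$, $f_{N+1}$ and $f_1$. Take the conditional law of $S'$ given $S$ as the $N$th transition kernel of a Markov chain $(S_N)$ started from $f_1$. Then $S_N$ has density $f_N$, while $X_1=S_1$ and $X_{N+1}=S_{N+1}-S_N$ all have density $f_1$. We refer to this as \emph{gluing}.

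\begin{prop}\label{prop:example}
Let $q=3/2$ or $1<q\le4/3$. There are infinitely many continuous, even, compactly supported densities $G_A$ with the following property. For some $q$-CLT sequence of type II, whose parameter does not depend on $A$, every $Z_N$, $N\ge1$, has density $G_A$.
\end{prop}
\begin{proof}
We use Hilhorst's densities \cite[Example 2]{H}. Let $W$ have the $q$-Gaussian density $G(w)=C(1+w^2)^{-\alpha}$, let $0<A\le1$, and put
\[
X=\operatorname{sgn}(W)\big(|W|^{1-\alpha}+A\big)^{-1/(\alpha-1)} .
\]
On the positive half-line this substitution satisfies $x^{-\alpha}dx=w^{-\alpha}dw$. So the density of $X$ is
\[
G_A(x)=(w/x)^\alpha G(w)=C(1+w^2)^{-\alpha}(1+Aw^{\alpha-1})^{\alpha/(\alpha-1)} .
\]
It is continuous, with support $|x|\le A^{-1/(\alpha-1)}$. Also $Y_{G_A}=Y_G$, whence $F_q[G_A]=\varphi$. If the summands have density $G_A$ and $S_N\overset d=N^\gamma X$, then by \eqref{scaling}
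\begin{equation}\label{fixed}
F_q[S_N](\xi)=\varphi(\sqrt N\xi)=\varphi(\xi)^{\otimes_rN},
\end{equation}
which is \eqref{qind}. It remains to find such summands.

If $q=3/2$, then $\gamma=1$, and we take $X_1=X_2=\dots=X$.

If $q\le4/3$, then $\alpha\ge3$ and
\[
\frac w\alpha\frac{d}{dw}\log G_A=\frac{Aw^{\alpha-1}}{1+Aw^{\alpha-1}}-\frac{2w^2}{1+w^2}<0,
\]
as one sees separately for $0<w\le1$ and $w\ge1$. Thus $G_A$ is unimodal, so $X\overset d=RU$ with $U$ uniform on $[-1,1]$ and $R\ge0$ independent of $U$. We now use a known coupling of symmetric unimodal laws (cf.\ \cite{WW}). If $\Theta$ is uniform on the unit sphere of $\R^3$ and independent of $R$, then $R\langle\Theta,v\rangle\overset d=|v|X$ for every vector $v$. Since $\gamma<1$, there are vectors with $|v|=N^\gamma$, $|v'|=(N+1)^\gamma$ and $|v'-v|=1$. Glue the pairs $(R\langle\Theta,v\rangle,R\langle\Theta,v'\rangle)$.
\end{proof}

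\begin{remark}\label{rem:UT}
These sequences contradict \cite[Corollary 2.4]{UT} and the conclusion of that paper that Hilhorst's densities are excluded. They satisfy the additional growth hypothesis made there, because
\begin{equation}\label{nu}
\int f_{S_N}^{2q-1}dx=N^{\frac{1-q}{2-q}}\int G_A^{2q-1}dx .
\end{equation}
The support estimate of \cite{UT} evaluates $F_q[S_N](-i\tau)$ on a range of $\tau$ independent of $N$, whereas in these examples the permitted range shrinks like $N^{-1/2}$. The proof of \cite[Theorem 5.2]{UT} compares two limits of the same sequence, and does not show that either is a $q$-Gaussian.
\end{remark}

\section{On the restrictions satisfied by a limit distribution}
\begin{thm}\label{thm:upper}
For every $q$-CLT sequence of type I, II or III, the sequence $(Z_N)$ is tight and all its limit points belong to $\K$.
\end{thm}
\begin{proof}
For measurable $\chi:(0,\infty)\to[0,1]$ and $t>0$,
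\begin{equation}\label{test}
\int_0^\infty\chi g_N\,dx\le t\int_0^\infty\chi x^{-\alpha}dx+\Psi_{g_N}(t).
\end{equation}
With $t=t_*$, Proposition~\ref{prop:Y} gives $\limsup_N\Prob(Z_N>R)\le t_*R^{1-\alpha}/(\alpha-1)$. The same holds for $-Z_N$, which proves tightness.

Let $\mu$ be a limit point. For continuous $\chi$ with compact support in $(0,\infty)$, inequality \eqref{test} yields $\int\chi\,d\mu\le t\int\chi x^{-\alpha}dx+\Psi(t)$. The case $t=t_*$ shows that $\mu$ has a density $g\le t_*x^{-\alpha}$ on $(0,\infty)$. The supremum over $\chi$ then gives $\Psi_g(t)\le\Psi(t)$ for $t>0$, and by continuity for $t=0$. The negative half-line is treated in the same way.
\end{proof}

\section{On the existence of $q$-independent sequences}\label{sec:exist}
In this section and the next the type is I or II. By \eqref{fixed} and Lemma~\ref{lem:fibre}(b), summands with density $p$ are $q$-independent as soon as each $S_N$ has an even density $f_N$ with
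\[
\Psi_{f_N}=\Psi_N,\qquad\text{where}\quad\Psi_N(t):=\Psi(N^{-\alpha/2}t).
\]
We show that it is enough to achieve the convex inequalities $\Psi_{f_N}\le\Psi_N$. That rapid oscillation fills the gap between majorization and rearrangement goes back to Ryff \cite{R}. Here the oscillation must also preserve the laws of all the increments.

Say that densities $f$ and $g$ are \emph{linked} if there is a pair $(S,S')$, with a joint density on $\R^2$, such that $S$, $S'$ and $S'-S$ have densities $f$, $g$ and $p$. The relation is symmetric because $p$ is even. A \emph{chain} is a sequence $(f_N)_{N\ge1}$ of even densities such that
\[
f_1=p,\qquad f_N\text{ and }f_{N+1}\text{ are linked},\qquad \Psi_{f_N}\le\Psi_N\qquad(N\ge1).
\]
Convex combinations of chains are chains. Note also that $\Psi_N$ increases with $N$.

\begin{lem}\label{lem:split}
Let $f$ and $g$ be linked. There are functions $0\le g_\delta\le g$, converging to $g$ in $L^1$ as $\delta\to0$, such that for every measurable $e$ with $0\le e\le g_\delta$ the density
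\[
g^e(x)=g(x)-e(x)+\tfrac12e(x-\delta)+\tfrac12e(x+\delta)
\]
is linked with $f$.
\end{lem}
\begin{proof}
Let $\pi(a,b)$ be the joint density of $(S,S')$. Put $w(a,b)=\min\{\pi(a,b),\pi(a+\delta,b)\}$ and $g_\delta(b)=\int w(a,b)\,da$. Continuity of translations in $L^1(\R^2)$ gives $g_\delta\to g$. Let $\omega(a,b)=w(a,b)e(b)/(2g_\delta(b))$, with $0/0=0$, and
\[
\pi'(a,b)=\pi(a,b)-\omega(a,b)-\omega(a-\delta,b)+\omega(a,b+\delta)+\omega(a-\delta,b-\delta).
\]
Each subtracted term is at most $\pi(a,b)/2$, so $\pi'\ge0$. Consider the four terms containing $\omega$. On integrating over $b$, the first cancels the third and the second cancels the fourth. On integrating along a line $b-a=x$, the first cancels the fourth and the second cancels the third. Hence the laws of $S$ and $S'-S$ are unchanged. Integration over $a$ gives $g^e$.
\end{proof}

The intervals $\pm(2^{-k},2^{1-k}]$ and $\pm(k,k+1]$, $k\ge1$, will be called \emph{cells}. They partition $\R\setminus\{0\}$. The next proof uses the Baire category method for differential inclusions, in the form based on points of continuity \cite{Ki,DS}.

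\begin{prop}\label{prop:exact}
Let $(f_N^0)$ be a chain. There is a $q$-CLT sequence with parameter $c$ and common density $p$ such that, for every $N$, the density of $S_N$ is even, $F_q[Z_N]=\varphi$, and $\Prob(S_N\in I)=\int_If_N^0\,dx$ for every cell $I$.
\end{prop}
\begin{proof}
\emph{Step 1: choice of the densities.} Let $\mathcal C$ be the set of chains with the same cell masses as $(f^0_N)$, and let $\mathcal H=L^2(|x|^\alpha dx)$. In any chain $|x|^\alpha f_N\le t_*N^{\alpha/2}$, so $\|f_N\|_{\mathcal H}^2\le t_*N^{\alpha/2}$. Therefore the closure $\overline{\mathcal C}$ of $\mathcal C$ under coordinatewise weak convergence in $\mathcal H$ is compact and metrizable.

Cell masses are weakly continuous. The functional $f\mapsto\Psi_f(t)$ is weakly lower semicontinuous, being the supremum of $\int_B(f-tx^{-\alpha})dx$ over compact $B\subset(0,\infty)$. So every element of $\overline{\mathcal C}$ consists of even densities with the prescribed cell masses and with $\Psi_{f_N}\le\Psi_N$. Finitely many cells carry all but an arbitrarily small part of the mass of $f_N$, uniformly on $\overline{\mathcal C}$. Hence, on $\overline{\mathcal C}$, weak convergence in $\mathcal H$ implies convergence in law, and norm convergence implies convergence in $L^1$.

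Each map $(f_k)\mapsto\|f_N\|_{\mathcal H}$ is lower semicontinuous on $\overline{\mathcal C}$, so its points of continuity form a dense $G_\delta$ set. By Baire's theorem these maps have a common point of continuity $(f_N)$. Weak convergence together with convergence of norms is strong convergence. Thus
\begin{equation}\label{strong}
\text{every sequence tending to $(f_N)$ in $\overline{\mathcal C}$ does so in $L^1$ in each coordinate.}
\end{equation}

\emph{Step 2: $\Psi_{f_N}=\Psi_N$ for all $N$.} This holds for $N=1$. Suppose that it fails for some $N\ge2$. The two functions agree at $0$ and for large $t$. Let $(t_1,t_2)$ be a maximal interval on which $\Psi_{f_N}<\Psi_N$. The function $\Psi_{f_N}$ is not affine there, since otherwise it would be a chord of the convex function $\Psi_N$. Hence $h(x)=x^\alpha f_N(x)$, $x>0$, takes values in $(t_1,t_2)$ on a set of positive measure.

Pick $t_0\in(t_1,t_2)$ in the essential range of $h$. Choose $\eta,\kappa>0$ such that
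\[
J=[t_0-3\eta,t_0+3\eta]\subset(t_1,t_2),\qquad \Psi_{f_N}+2\kappa\le\Psi_N\ \text{ on }J.
\]
Choose a compact interval $L$ inside a positive cell such that $E=\{x\in L:|h(x)-t_0|<\eta\}$ has Lebesgue measure $|E|>0$. Put
\[
\eps=\min\Big\{\frac{\eta}{2\max_Lx^\alpha},\frac{\kappa}{|L|}\Big\}.
\]

Take chains $(f_k^{(n)})\in\mathcal C$ converging to $(f_k)$. Write $g=f_N^{(n)}$ and
\[
E_n=\{x\in L:|x^\alpha g(x)-t_0|<2\eta\}.
\]
By \eqref{strong}, for large $n$ we have $|E_n|>|E|/2$ and $\Psi_g\le\Psi_{f_N}+\kappa$. Since $t_0>3\eta$, also $g\ge2\eps$ on $\pm E_n$. Apply Lemma~\ref{lem:split} to the links of $g$ with both of its neighbours in the chain. For a sufficiently small $\delta=\delta_n<1/n$, the set of $x$ such that
\[
x,\ x-\delta,\ x+\delta\in E_n,\qquad g_\delta(x)\ge\eps\text{ and }g_\delta(-x)\ge\eps\text{ for both links},
\]
has measure at least $|E|/2$. Divide this set according to the parity of $\lfloor x/\delta\rfloor$, and call the larger part $D_n$. Then $|D_n|\ge|E|/4$, and $D_n$ does not meet $D_n\pm\delta$. Let $e=\eps\mathbf 1_{D_n\cup(-D_n)}$, and replace $g$ by $g^e$.

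We check that the new sequence is in $\mathcal C$. The density $g^e$ is even and is linked with both neighbours. On the positive half-line it differs from $g$ only on $E_n$, by at most $\eps$, and it gives $E_n$ the same mass. So the cell masses are unchanged. On $E_n$ both $x^\alpha g$ and $x^\alpha g^e$ take values in $J$, which gives $\Psi_{g^e}(t)=\Psi_g(t)$ for $t\notin J$. For $t\in J$,
\[
\Psi_{g^e}(t)\le\Psi_g(t)+\eps|L|\le\Psi_{f_N}(t)+2\kappa\le\Psi_N(t).
\]

The differences $g^e-g$ are bounded by $\eps$ and supported in $\pm L$. Their integrals against any continuous function tend to $0$, because $\delta_n\to0$. So they tend weakly to $0$ in $\mathcal H$, and the modified chains also converge to $(f_k)$. But $\|g^e-g\|_1\ge\eps|E|/4$ for all large $n$. This contradicts \eqref{strong}.

\emph{Step 3: the random variables.} For each $N$, the laws of the pairs linking $f_N^{(n)}$ with $f_{N+1}^{(n)}$ are tight. A limit point is the law of a pair $(S,S')$ for which $S$, $S'$ and $S'-S$ have densities $f_N$, $f_{N+1}$ and $p$. Glue these pairs. Step 2 gives $F_q[Z_N]=\varphi$, and \eqref{fixed} gives $q$-independence. Finally, \eqref{moments} holds with parameter $c$, because $Y_p$ is bounded and symmetric and $F_q[p]=\varphi$.
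\end{proof}

\section{On the set of all symmetric limit distributions}
Say that a chain \emph{converges to $\mu$} if the laws with densities $f_N^{[N^{-\gamma}]}$ converge weakly to $\mu$. By \eqref{scaling}, the condition $\Psi_{f_N}\le\Psi_N$ means that these laws lie in $\K$. It remains to construct chains with prescribed limits. We begin with a test for membership in $\K$.

\begin{lem}\label{lem:slack}
For each $\eps\in(0,1)$ there is $\eta>0$ with the following property. Let $f$ be an even density, and let $g\ge0$ be integrable with $\Psi_g\le\Psi$. Suppose that
\[
f(x)\le(1-\eps)g(x)+\eta x^{-\alpha}\ \text{ for }x>0,\qquad f\ge\eps/\rho\ \text{ on }(0,\rho)\text{ for some }\rho\in(0,\eta].
\]
Then $\Psi_f\le\Psi$.
\end{lem}
\begin{proof}
If $t\ge\eta/\eps$, then $f-tx^{-\alpha}\le(1-\eps)(g-tx^{-\alpha})$, so $\Psi_f(t)\le\Psi(t)$. Let $t<\eta/\eps$. Since $p$ is bounded,
\[
\tfrac12-\Psi(t)=\int_0^\infty\min\{p,tx^{-\alpha}\}\,dx\le C_0t^{1/\alpha}
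\]
for a constant $C_0$. On the other hand,
\[
\tfrac12-\Psi_f(t)\ge\int_0^\rho\min\{\eps/\rho,tx^{-\alpha}\}\,dx\ge\min\big\{\eps,(\eps/\rho)^{1-1/\alpha}t^{1/\alpha}\big\}.
\]
It suffices to take $\eta$ so small that $C_0(\eta/\eps)^{1/\alpha}\le\eps$ and $(\eps/\eta)^{1-1/\alpha}\ge C_0$.
\end{proof}

Put $\|f\|_*=\operatorname{ess\,sup}|x|^\alpha|f(x)|$. Then $\|f^{[s]}\|_*=s^{\alpha-1}\|f\|_*$. For nonnegative $f,g$ with integrals at most $1$ we also have $\|f*g\|_*\le2^\alpha(\|f\|_*+\|g\|_*)$.

Call a chain \emph{good} if each $f_N$ with $N$ even is bounded, has compact support, and is bounded below by a positive constant near $0$.

\begin{lem}\label{lem:start}
A good chain exists.
\end{lem}
\begin{proof}
By \eqref{p}, the values of $p$ on an interval of length at most $1$ differ by at most a fixed factor $\Lambda\ge1$. Divide $\R$ into intervals of length $\delta\le1$. Choose one of them according to its $p$-mass, and draw $X$ and $X'$ independently from $p$ conditioned on that interval. Both variables have density $p$. The pair $(X,X-X')$ links $p$ with the density $u$ of $X-X'$.

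The conditional densities lie between $1/(\Lambda\delta)$ and $\Lambda/\delta$. So $u$ is even, vanishes outside $[-\delta,\delta]$, is at most $\Lambda/\delta$, and is at least $1/(2\Lambda^2\delta)$ on $(0,\delta/2)$. In particular $\|u\|_*\le\Lambda\delta^{\alpha-1}$. For small $\delta$, Lemma~\ref{lem:slack} with $g=0$, $\eps=1/(4\Lambda^2)$ and $\rho=\delta/2$ gives $\Psi_u\le\Psi$. Hence $p,u,p,u,\dots$ is a good chain.
\end{proof}

Let $\K_{\rm s}$ be the set of symmetric members of $\K$. Call a probability measure \emph{regular} if it equals $a\delta_0+(1-\eps)g\,dx$, where $0<\eps<1$ and $g\ge0$ is even and continuous, has compact support in $\R\setminus\{0\}$, and satisfies $\Psi_g\le\Psi$.

Regular measures are dense in $\K_{\rm s}$. Indeed, given $a\delta_0+g\,dx\in\K_{\rm s}$, restrict $g$ to $1/j\le|x|\le j$, and average the dilations of the result over $s\in[1-1/j,1]$. This gives continuous functions converging to $g$ in $L^1$. They satisfy \eqref{K} by \eqref{scaling} and convexity. Take $\eps=1/j$, and put the remaining mass at $0$.

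\begin{prop}\label{prop:steer}
Let a good chain, an even integer $n_0\ge2$ and a regular measure $\mu$ be given. There is a good chain which agrees with the given one for $N\le n_0$ and converges to $\mu$.
\end{prop}
\begin{proof}
Let $u=f_{n_0}$. Because linking is symmetric and $\Psi_N$ increases with $N$, we may continue the chain by alternating $f_{n_0-1}$ and $u$ for as long as we wish. If $\mu=\delta_0$, we do so forever. Otherwise write the absolutely continuous part of $\mu$ as $(1-\eps)g=\theta w$, where $w$ is a density. Since $\int g=2\Psi_g(0)\le1$, we have $0<\theta\le1-\eps$. We alternate until a large even time $n$, to be fixed in Step 3, so that $f_n=u$.

\emph{Step 1: even times.} Let $\kappa>0$ be small. Let $\Delta_N$, for even $N\ge n$, be independent variables with density $\kappa(1+s)^{-\alpha}$ on $s>0$ and the remaining mass at $0$. Define a nondecreasing process $T_N$, for even $N\ge n$, by $T_n=0$ and the following rules.
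\begin{itemize}
\item If $T_N=0$, then $T_{N+2}$ equals $1$ with probability $\kappa$ and $0$ otherwise, independently of everything else.
\item If $T_N>0$, then $T_{N+2}=T_N+\Delta_N$ when this sum is at most $N^\gamma$, and $T_{N+2}=T_N$ otherwise.
\end{itemize}
Take $U$ with density $u$, $V$ with density $w$, and a Bernoulli variable $\zeta$ with mean $\theta$, independent of each other and of the variables above. For even $N\ge n$ set
\[
S_N=U\ \text{ if }\zeta T_N=0,\qquad S_N=VT_N\ \text{ otherwise.}
\]
The density $f_N$ of $S_N$ is a mixture of $u$ and of the densities
\[
v_s=(1-\theta)u+(1-\eps)g^{[s]},\qquad 1\le s\le N^\gamma .
\]
So it is even, bounded, compactly supported and at least $\eps u$. For the odd times put $f_{N+1}=f_N*p$.

\emph{Step 2: the links.} Fix an even $N\ge n$, and let $D=(S_{N+2}-S_N)/2$. Given $(\zeta,T_N,S_N)$, the law of $D$ consists of an atom at $0$ and a part with a density $d(x)$. There are three cases:
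\[
\begin{aligned}
d(x)&=0&&\text{if }\zeta=0,\\
d(x)&=2\kappa\,w(U+2x)&&\text{if }\zeta=1,\ T_N=0,\\
d(x)&\le\frac{2\kappa}{|V|}\Big(1+\frac{2|x|}{|V|}\Big)^{-\alpha}&&\text{if }\zeta=1,\ T_N>0 .
\end{aligned}
\]
The quantities $|U|$, $|V|$ and $1/|V|$ are bounded, and $w$ is bounded with compact support. By \eqref{p} we can therefore fix $\kappa$, independently of $n$ and $N$, so that always $d\le p/2$.

Define $X=D$ when $D\ne0$. When $D=0$, draw $X$ from the density proportional to $p-d$. The conditional density of $X$ is then $d+(p-d)=p$, so $X$ is independent of $S_N$. Thus $S_{N+1}=S_N+X$ has density $f_{N+1}$, and $(S_N,S_{N+1})$ is a link.

The next increment $S_{N+2}-S_{N+1}$ equals $X$ if $D\neq0$ and $-X$ if $D=0$, so its absolute value is $|X|$. Its law is symmetric, because the construction is invariant under a simultaneous change of sign of $U$, $V$ and $X$. Hence it has density $p$. The pair $(S_{N+1},S_{N+2})$ is always the image of $(S_N,X)$ under one of two fixed invertible linear maps. So it has a joint density, and it is also a link.

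\emph{Step 3: the inequalities $\Psi_{f_N}\le\Psi_N$.} By convexity it is enough to prove $\Psi_f\le\Psi_N$ for all large $N$ and all
\[
f\in\{u,\ u*p,\ v_s,\ v_s*p\},\qquad1\le s\le N^\gamma .
\]
These functions do not depend on $n$. We have
\[
\|g^{[s]}*p-g^{[s]}\|_*=s^{\alpha-1}\omega(s),\qquad \omega(s)=\|g*p^{[1/s]}-g\|_* .
\]
The function $\omega$ is bounded on $[1,\infty)$, and it tends to $0$ at infinity. Indeed, $g*p^{[1/s]}\to g$ uniformly, and if $g$ vanishes outside $[-R,R]$, then $|x|^\alpha(g*p^{[1/s]})(x)\le2^\alpha s^{1-\alpha}\|p\|_*$ for $|x|\ge2R$. Also $\|u\|_*$ and $\|u*p\|_*$ are finite. Hence each $f$ in the list satisfies
\[
f\le(1-\eps)g^{[s]}+o(N^{\alpha/2})|x|^{-\alpha},
\]
uniformly in $1\le s\le N^\gamma$. Moreover $f\ge b_0$ on $(0,\rho_0)$, for fixed $b_0,\rho_0>0$. After rescaling, with $\rho=\rho_0N^{-\gamma}$,
\[
f^{[N^{-\gamma}]}\le(1-\eps)g^{[sN^{-\gamma}]}+o(1)|x|^{-\alpha},\qquad f^{[N^{-\gamma}]}\ge\frac{b_0\rho_0}{\rho}\ \text{ on }(0,\rho).
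\]
Since $sN^{-\gamma}\le1$, the function $g^{[sN^{-\gamma}]}$ satisfies \eqref{K}. Lemma~\ref{lem:slack}, with $\min\{\eps,b_0\rho_0\}$ in place of $\eps$, applies for all $N$ beyond some bound. We take $n$ larger than this bound. Then $(f_N)$ is a good chain.

\emph{Step 4: convergence.} We show that $T_N/N^\gamma\to1$ in probability. By construction $T_N\le N^\gamma$. Fix $0<\sigma<1/2$, and define $b<1$ by $b^\gamma=1-\sigma$. With probability tending to $1$, we have $T_j>0$ for all even $j\ge bN$. Suppose that this holds and that $T_N<(1-2\sigma)N^\gamma$. Then $T_j+\sigma N^\gamma\le j^\gamma$ for each even $j\in[bN,N)$, so every $\Delta_j\le\sigma N^\gamma$ in this range was accepted. Therefore
\[
\Sigma:=\sum_{j\in[bN,N),\ j\text{ even}}\Delta_j\mathbf 1_{\{\Delta_j\le\sigma N^\gamma\}}\le N^\gamma .
\]
However,
\[
\frac{\E\Sigma}{N^\gamma}\asymp N^{1-\gamma}\int_0^{\sigma N^\gamma}\frac{s\,ds}{(1+s)^\alpha}\asymp
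\begin{cases}N^{1-\gamma},&\alpha>2\quad(\text{here }\gamma<1),\\ \log N,&\alpha=2,\\ N^{1-\alpha/2},&\alpha<2,\end{cases}
\]
which tends to infinity in every case. Also $\operatorname{Var}\Sigma\le N^\gamma\E\Sigma$. Chebyshev's inequality gives $\Prob(\Sigma\le N^\gamma)\to0$, and the claim follows.

Consequently $S_N/N^\gamma\to\zeta V$ in probability along even $N$, and $\zeta V$ has law $\mu$. The odd terms have the same limit, since $f_{N+1}=f_N*p$.
\end{proof}

\begin{thm}\label{thm:main}
Let $1<q<2$ and $c>0$, and let the type be I or II.

\emph{(a)} A symmetric probability measure $\mu$ is the limit law of $Z_N$ for some $q$-CLT sequence with parameter $c$ if and only if $\mu\in\K$.

\emph{(b)} There is a $q$-CLT sequence with parameter $c$ for which the set of limit points of the laws of $Z_N$ is exactly $\K_{\rm s}$.

In both parts the sequence can be chosen so that every summand has the density $p$ of Lemma~\ref{lem:p}, and $F_q[Z_N]=\varphi$ for all $N$.
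\end{thm}
\begin{proof}
Necessity in (a) is Theorem~\ref{thm:upper}. Let $\operatorname{dist}$ be the bounded Lipschitz distance between laws. It metrizes weak convergence, is convex in each argument, and is at most $2$. Cells have length at most $1$. So in Proposition~\ref{prop:exact} the law of $Z_N$ is within $N^{-\gamma}$ of the $N$th rescaled term of the given chain. It is therefore enough to find chains with the required limit points.

For (b), list a countable dense family of regular measures as $\mu_1,\mu_2,\dots$, with each member repeated infinitely often. Start from the chain of Lemma~\ref{lem:start}. At stage $j$, use Proposition~\ref{prop:steer} to make the chain converge to $\mu_j$ without changing the terms already fixed. Then fix all terms up to a later even time at which the rescaled law is within $1/j$ of $\mu_j$. The resulting chain has every member of $\K_{\rm s}$ as a limit point. By Theorem~\ref{thm:upper} and symmetry there are no others.

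For (a), take regular $\mu_j\to\mu$. We have no control of a chain while it passes from $\mu_j$ to $\mu_{j+1}$, so we let only a fraction $1/j$ of the mass make this passage at any one time. We construct finite lists $\mathcal L_j$ of good chains, and even times $n_1<n_2<\cdots$, such that from time $n_j$ on all rescaled terms of all members of $\mathcal L_j$ are within $1/j$ of $\mu_j$. Lemma~\ref{lem:start} and Proposition~\ref{prop:steer} provide $\mathcal L_1$, with one member, and $n_1$.

Given $\mathcal L_j$, put $k_0=n_j$. For $i=1,\dots,j$ in turn, give each member of $\mathcal L_j$ an $i$th successor: a good chain which agrees with it up to time $k_{i-1}$ and converges to $\mu_{j+1}$. Then choose an even $k_i>k_{i-1}$ from which on all $i$th successors are within $1/(j+1)$ of $\mu_{j+1}$. Let $\mathcal L_{j+1}$ be the list of all successors, and let $n_{j+1}=k_j$.

The averages of $\mathcal L_j$ and of $\mathcal L_{j+1}$ are chains which agree up to time $n_j$. So these averages stabilize to a chain $(f_N)$, equal to the average of $\mathcal L_{j+1}$ for $N\le n_{j+1}$. Let $k_{i-1}\le N\le k_i$. At time $N$ the successors of index less than $i$ are within $1/j$ of $\mu_{j+1}$. Those of index greater than $i$ are within $1/j$ of $\mu_j$. Those of index $i$ have total weight $1/j$. Hence
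\[
\operatorname{dist}\big(f_N^{[N^{-\gamma}]}dx,\mu\big)\le\frac3j+\operatorname{dist}(\mu_j,\mu)+\operatorname{dist}(\mu_{j+1},\mu),\qquad n_j\le N\le n_{j+1},
\]
and the chain converges to $\mu$.
\end{proof}

\begin{cor}
In the setting of Theorem~\ref{thm:main}, the point mass $\delta_0$ is a limit law. So is $f^{[s]}$ for all small $s$, whenever $f$ is an even density with $\|f\|_*<\infty$ which is bounded below by a positive constant near $0$. In particular, normal and uniform limits occur for every $1<q<2$.
\end{cor}
\begin{proof}
Clearly $\delta_0\in\K$. Since $\|f^{[s]}\|_*=s^{\alpha-1}\|f\|_*\to0$, Lemma~\ref{lem:slack} with $g=0$ applies to $f^{[s]}$ for small $s$.
\end{proof}

\begin{remark}
For type II and $q<3/2$, Theorem~\ref{thm:main} also holds with $G$ in place of $p$. Thus even $q$-Gaussian summands allow every limit in $\K_{\rm s}$. Indeed, $G$ is bounded, has $\|G\|_*<\infty$, and varies by a bounded factor on unit intervals. The full lower bound in \eqref{p} was needed only for $d\le p/2$ in Proposition~\ref{prop:steer}. There one may give $\Delta_N$ the density $\kappa\mathbf 1_{(0,1)}$ instead, since $\E\Sigma\asymp N$ and $\gamma<1$.

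For $q>3/2$ heavy tails are unavoidable. If $\E|X_1|<\infty$, then $\E|Z_N|\le N^{1-\gamma}\E|X_1|\to0$. As $G$ has a finite mean, the sequence with $q$-Gaussian summands and $q$-Gaussian sums, which serves as the basic example in \cite{UTS,UT}, does not exist for $3/2<q<2$.
\end{remark}

\section{On the uniqueness of the limit distribution}
We return to all three types. Each density with transform $\varphi$ turns out to be singled out by one linear statistic. The underlying principle, that strict convexity upgrades weak convergence to strong convergence, is classical \cite{V}.

\begin{thm}\label{thm:unique}
Consider a $q$-CLT sequence of any type, and let $g_N$ be the density of $Z_N$. Let $g$ be a density with $F_q[g]=\varphi$, and put $\lambda_g(x)=|x|g^{q-1}(x)$. Then
\[
\limsup_{N\to\infty}\E\lambda_g(Z_N)\le\E|Y|,
\]
and the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\E\lambda_g(Z_N)\to\E|Y|$;
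\item[(ii)] $\|g_N-g\|_1\to0$;
\item[(iii)] $Z_N$ converges in law to the distribution with density $g$.
\end{enumerate}
Moreover, every $L^1$ limit point of $(g_N)$ has transform $\varphi$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:fibre}, $Y_g\overset d=Y$. So $\lambda_g$ is essentially bounded and $\int|x|g^qdx=\E|Y|$. Consider
\[
B_N=\int|x|\big[g_N^q+(q-1)g^q-qg^{q-1}g_N\big]dx=\E|Y_{g_N}|+(q-1)\E|Y|-q\,\E\lambda_g(Z_N).
\]
As a function of the value $g_N(x)\ge0$, the bracket is strictly convex and nonnegative, and it vanishes only at $g(x)$. By Proposition~\ref{prop:Y},
\[
0\le B_N=q\big(\E|Y|-\E\lambda_g(Z_N)\big)+o(1).
\]
This proves the inequality. If (i) holds, then $B_N\to0$. Every subsequence then has a further subsequence along which the integrand tends to $0$ almost everywhere, and hence $g_N\to g$ almost everywhere. Scheff\'e's lemma gives (ii), and (ii) implies (iii).

Assume (iii), and let $L=\{1/k\le|x|\le k\}$. By Proposition~\ref{prop:Y} the $g_N$, $N\ge2$, are bounded in the reflexive space $L^{2q-1}(L)$, so they converge to $g$ weakly in that space. Thus $\int_L\lambda_gg_N\,dx\to\int_L\lambda_gg\,dx$. Also $\Prob(Z_N\notin L)\to\int_{\R\setminus L}g\,dx$, which is small for large $k$. As $\lambda_g$ is bounded, (i) follows.

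Finally, an $L^1$ limit point $f$ has $\Psi_f=\Psi_{\check f}=\Psi$ by Proposition~\ref{prop:Y}, and Lemma~\ref{lem:fibre}(b) applies.
\end{proof}

\begin{cor}\label{cor:gauss}
For types II and III, $Z_N$ converges in law to the $q$-Gaussian $G$ of \eqref{G} if and only if \eqref{crit} holds. The convergence then holds in total variation. For type I, $Z_N$ never converges in total variation to a $\tilde q$-Gaussian, whatever its index $\tilde q$ and its scale.
\end{cor}
\begin{proof}
With $a=\sqrt\beta/C_q$ we have $\lambda_G(x)=a^{q-1}|x|/(1+(q-1)\beta x^2)$ and
\[
\E|Y|=2a^q\int_0^\infty x\big(1+(q-1)\beta x^2\big)^{-\alpha-1}dx=\frac{a^q}{\beta}.
\]
So \eqref{crit} is statement (i) of Theorem~\ref{thm:unique}.

For type I the law of $Y$ has a nonzero atom. If $g$ is an $L^1$ limit, then $Y_g\overset d=Y$, so $|x|^\alpha g(x)$ equals a positive constant on a set of positive measure. This fails for a $\tilde q$-Gaussian, because on each half of the interior of its support $|x|^\alpha g(x)$ is analytic and not constant.
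\end{proof}

\begin{remark}
Hilhorst \cite{H} observed that prescribing a second moment may select one member of a one-parameter family, but cannot be expected to remove a degeneracy depending on an arbitrary function. The statistic in \eqref{crit} does remove the whole degeneracy, because its prescribed value is the largest one possible.
\end{remark}

\section{Conclusion}
For $1<q<2$, the hypotheses of the $q$-CLT determine the limit law of $Z_Ng_N^{q-1}(Z_N)$, but not that of $Z_N$. They confine the limit points of $Z_N$ to the set $\K$, and for types I and II they impose no further restriction on a symmetric limit. The gap found in \cite{H} therefore cannot be closed without a new assumption. For types II and III, condition \eqref{crit} is exactly the assumption needed.

Some questions are not settled here. We have not determined which nonsymmetric members of $\K$ are attained, nor proved a converse to Theorem~\ref{thm:upper} for type III. The sequences of Theorem~\ref{thm:main} are identically distributed, as the definition of $q$-independence requires, but we do not claim that they are stationary or have the growth rate in \eqref{nu}. At $q=3/2$ the example of Section~\ref{sec:example} is exchangeable and has that growth rate, so these two requirements do not restore uniqueness in general. It would be interesting to know which limits remain under them for other values of $q$.

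\end{document}
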